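# Mazur's rotation problem for Banach lattices, and the isometries of real function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a separable Banach lattice whose linear isometries act transitively on the unit sphere is a Hilbert space. The proof rests on a description of the surjective isometries between real Köthe function spaces that assumes no rearrangement invariance. Such an isometry acts fibre by fibre on a canonical Hilbert-space-valued part. On the remaining part it is a sum of at most four weighted composition operators, and four is optimal.

## 1. Introduction

Throughout, *isometry* means surjective linear isometry.

**Earlier work.** Lumer [Lu] and Zaidenberg [Z] described the isometries of complex rearrangement-invariant (r.i.) spaces. Their tool, hermitian operators, is unavailable over the reals. Kalton and Randrianantoanina [KR] settled the case of real r.i. spaces on [0,1]. Randrianantoanina [Ra] treated the spaces X(H), with X r.i. and H a Hilbert space. Guo and Huang [GH] recently extended [KR] to order continuous r.i. spaces over infinite measure spaces. These proofs use rearrangement invariance in an essential way.

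Without it, a general real theory exists for sequence spaces, due to Rosenthal [Ro] and to Skorik and Zaidenberg [SZ]. It rests on reflections in coordinate hyperplanes, which have no counterpart on a nonatomic measure space.

Mazur's rotation problem asks whether a separable Banach space whose isometries act transitively on its sphere must be a Hilbert space; see the survey [CFR]. Among lattices, the answer was known to be positive when there is an atom [SZ], and for classes such as r.i. spaces whose isometries had been computed. To my knowledge it was open even for reflexive lattices.

**Theorem A.** *Let X be a separable real or complex Banach lattice whose isometries act transitively on its unit sphere. Then X is isometric to a Hilbert space.*

The isometries need not be positive and the norm need not be order continuous. Separability is necessary, because there are transitive nonseparable L_p-spaces. Dense orbits do not suffice, as L_p[0,1] shows [CFR]. We do not settle Mazur's problem for spaces without a lattice structure.

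**Conventions.** Measure spaces are standard Borel and σ-finite, with atoms allowed. A *Köthe space* F is an ideal of real measurable functions, with a complete lattice norm, that contains a strictly positive function. Its Köthe dual is F′, with pairing ⟨x,f⟩ = ∫xf. We call F *Fatou* if F = F″ isometrically; F′ is always Fatou. We write P_A for multiplication by 1_A, and F(A) = P_A F.

Proposition 2.1 shows that, after a change of density, every Fatou space on (Ω,μ) has a canonical smallest σ-algebra 𝒞 such that

$$\|z\|=\|[z]\|,\qquad [z]:=\mathbb E(z^2\mid\mathcal C)^{1/2}.$$

Disintegrating μ over 𝒞 represents F as a space of sections of a field of Hilbert spaces, the *fibres*. Let Ω^H ∈ 𝒞 be the part where the fibres have dimension at least two, and let Ω^1 be its complement.

**Theorem B.** *Let F and G be real Fatou spaces on (Ω,μ) and (Λ,ν), with canonical σ-algebras 𝒞 and 𝒟. Every isometry T: F → G maps F(Ω^H) onto G(Λ^H) and F(Ω^1) onto G(Λ^1). Moreover:*

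1. *There are a Boolean isomorphism π from 𝒞|Ω^H onto 𝒟|Λ^H, modulo null sets, and a 𝒟-measurable a > 0 such that*
$$T(\psi z)=\pi(\psi)\,Tz,\qquad [Tz]=a\,\pi([z])\qquad (z\in F(\Omega^H),\ \psi\in L_\infty(\mathcal C)).$$
*That is, T maps fibres onto fibres by multiples of orthogonal operators.*

2. *There are measurable functions u_j and nonsingular maps φ_j: {u_j ≠ 0} → Ω^1 such that*
$$Tz=\sum_{j=1}^4u_j\cdot(z\circ\varphi_j)\qquad(z\in F(\Omega^1)).$$

*The number four cannot be lowered, even for nonatomic spaces.*

An isometry between order continuous Köthe spaces extends to their Köthe biduals (see after Lemma 2.2). So Theorem B covers these spaces too.

**Method.** As in [KR, Ra], we start from the pointwise positivity of the product of a vector and its norming functional. The new step is to compose sign changes supported on very small sets and pass to the limit. This attaches a finite-dimensional reflection group to points of the measure space, although the Banach space may have no reflections at all. If that group is infinite, it forces Hilbert structure. If it is finite, Coxeter's classification gives the number four.

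## 2. Hilbert fibres and automatic continuity

A *norming pair* is a pair of nonzero elements x ∈ F, f ∈ F′ with ⟨x,f⟩ = ‖x‖‖f‖. Then xf ≥ 0 a.e. A *sign* is a measurable function ε with values ±1; for each sign, (εx,εf) is again norming. A norming pair is *full* if x ≠ 0 a.e.

Let F be Fatou. By Lozanovskii's theorem [Lo], each strictly positive probability density h factors uniquely as h = x_h f_h, with x_h, f_h > 0 and ‖x_h‖_F = ‖f_h‖_{F′} = 1. We use one such factorization to change density, and so always *normalize* Fatou spaces: μ is a probability and ‖1‖_F = ‖1‖_{F′} = 1. Then L_∞ ⊂ F ⊂ L_1 contractively, and the same holds for F′.

Let ℋ be the set of probability densities h with h and 1/h bounded. Put m_h = f_h/x_h, so m_1 = 1. **Define 𝒞 to be the σ-algebra generated by the functions m_h, h ∈ ℋ.**

**Proposition 2.1.**

(a) *‖z‖ = ‖[z]‖ for every measurable z, both in F and in F′. The value ∞ is allowed.*

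(b) *If (x,f) is norming, then f = rx on {[x] > 0} for some 𝒞-measurable r ≥ 0.*

(c) *Suppose ‖z‖_F = ‖𝔼(wz² | 𝒞′)^{1/2}‖_Z for a weight w > 0 and a Köthe space Z over a σ-algebra 𝒞′. Then 𝒞 ⊂ 𝒞′. In particular, 𝒞 does not depend on the normalization.*

*Proof.* (a) The set K = {λ ∈ L_1 : ‖e^λ‖_F ≤ 1} is convex, closed and downward closed. For bounded h ≥ 0 put Φ(h) = sup_{λ∈K} ∫hλ.

Let h ∈ ℋ. Then log x_h ∈ L_1, because x_h and h/x_h are integrable. For λ ∈ K,
$$\int h(\lambda-\log x_h)\le\langle e^\lambda,f_h\rangle-1\le0 .$$
Hence Φ(h) = ∫h log x_h, and log x_h = ½ log h − ½ log m_h is a subgradient of Φ at h.

Suppose h_0, h_1 ∈ ℋ have the same conditional expectation on 𝒞. Then h_1 − h_0 annihilates every log m_h. Integrating the subgradient along the segment from h_0 to h_1 shows that
$$\Psi(h):=\Phi(h)-\tfrac12\int h\log h$$
depends only on 𝔼(h | 𝒞).

By Hahn–Banach, λ ∈ K if and only if ∫hλ ≤ Φ(h) for all bounded h ≥ 0. It suffices to test h ∈ ℋ, since Φ is sublinear and Φ(1) = 0. So, if z and 1/z are bounded,
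$$\|z\|_F\le1\iff \tfrac12\int h\log(z^2/h)\le\Psi(h)\quad\text{for all }h\in\mathcal H.$$
Fix k = 𝔼(h | 𝒞). By Jensen's inequality, the maximum of ∫h log(z²/h) is ∫k log([z]²/k), attained at h = kz²/[z]². Therefore ‖z‖ = ‖[z]‖.

For general z, apply this to (min(z²,n) + δ)^{1/2}, let δ → 0, and then let n → ∞. Exchanging F and F′ replaces m_h by 1/m_h and leaves 𝒞 unchanged.

(b) We have ⟨x,f⟩ ≤ ∫[x][f] ≤ ‖x‖‖f‖. So equality holds in the conditional Cauchy–Schwarz inequality.

(c) The dual norm is ‖𝔼(f²/w | 𝒞′)^{1/2}‖_{Z′}. As in (b), every m_h/w is 𝒞′-measurable. Now use m_1 = 1. ∎

The next lemma is a variant of the ball-topology argument of Godefroy and Kalton; compare [KR, Proposition 2.5].

**Lemma 2.2.** *Let T: F → G be an isometry of Fatou spaces. If z_n → z a.e. and the z_n are dominated by an element of F, then Tz_n → Tz in L_1(|g|ν) for every g ∈ G′. Consequently there is an isometry S: F′ → G′ with ⟨Tx,Sf⟩ = ⟨x,f⟩.*

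*Proof.* First suppose 0 = z_0 ≤ z_n ↑ z. The series ΣT(z_n − z_{n−1}) is weakly unconditionally Cauchy. It therefore converges in L_1((1+|g|)ν), which contains no copy of c_0. Its sum s lies in G by the Fatou property. We must show that s = Tz.

Define a bounded operator R: c_0 ⊕ ℝ² → G by Re_n = T(z_n − z_{n−1}), Rw_1 = s and Rw_2 = Tz, where w_1, w_2 is the basis of ℝ². Let K = R\*(B_{G\*}) ⊂ ℓ_1 ⊕ ℝ², and put ξ(k) = Σk(e_n). For v ∈ c_0 ⊕ ℝ², t ∈ ℝ and i = 1,2, we claim that
$$\|R(v+tw_i)\|\le\sup_{k\in K}\,(k(v)+t\xi(k)).\tag{1}$$
The right side is the norm of the weak\* limit of Rv + tTz_n in G\*\*. Hence there are convex combinations of tails of this sequence whose norms have upper limit at most the right side. They converge in measure to Rv + ts, and their preimages under T converge a.e. to T⁻¹Rv + tz. The Fatou properties of G and F give (1).

The space c_0 ⊕ ℝ² has separable dual, so ‖R(·)‖ is Fréchet differentiable on a dense set. At such a point v, the derivative k_v ∈ K is strongly exposed by v, by Šmulyan's lemma. Differentiating (1) at t = 0 from both sides gives k_v(w_1) = ξ(k_v) = k_v(w_2). The points k_v have weak\*-closed convex hull K, so s = Tz.

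Thus, for each x ∈ F, the map A ↦ T(x1_A) is a countably additive L_1(|g|ν)-valued measure. The bounded convergence theorem for vector measures gives the first assertion. It follows that T\*G′ ⊂ F′, and likewise for T⁻¹. Take S = (T⁻¹)\* restricted to F′. ∎

If T: X → Y is an isometry of order continuous Köthe spaces, apply the lemma to (T⁻¹)\*: X′ → Y′. This yields an isometry X″ → Y″ extending T.

## 3. The pointwise alternative

Fix an isometry T: F → G of normalized Fatou spaces, and let S be as in Lemma 2.2. We use that lemma freely to pass to dominated limits. Everything in this section applies equally to T⁻¹.

On each of Ω and Λ, fix a refining sequence of finite Borel partitions that separates points. Their members are called *cells*. Let 𝒫_n denote the partitions of Ω, and let 𝒜 be the countable algebra they generate.

Given a norming pair (x,f), define ℝ²-valued functions on Λ by
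$$p(A)=\big(T(x1_A),\,S(f1_A)\big),\qquad p(\varepsilon)=\big(T(\varepsilon x),\,S(\varepsilon f)\big),$$
for sets A and signs ε. Each p(ε) is a norming pair for G, so it takes values a.e. in Q = {(a,b) : ab ≥ 0}.

The pair is *collinear at ω* if the vectors p(A)(ω), A ∈ 𝒜, lie on one line through the origin. It is collinear a.e. on a set B exactly when det(p(A),p(A′)) = 0 a.e. on B for all measurable A and A′.

### 3.1. Finite variation

**Lemma 3.1.** *At almost every ω where (x,f) is not collinear, the increasing sequence V_n = Σ_{A∈𝒫_n} |p(A)(ω)| is bounded.*

*Proof.* By Khintchine's inequality, the integrals ∫(Σ_{A∈𝒫_n}|p(A)|²)^{1/2} dν are bounded. By Fatou's lemma, for a.e. ω there is M such that Σ_{A∈𝒫_n}|p(A)(ω)|² ≤ M along a subsequence. Fix such an ω, work along this subsequence, and suppose V_n → ∞.

Call a cell *small* if |p(A)(ω)| ≤ V_n^{−1/2}. The other cells contribute at most MV_n^{1/2} to V_n. So, for large n, the convex set
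$$Z_n=\Big\{\sum_{A\text{ small}}\theta_A\,p(A)(\omega):|\theta_A|\le1\Big\}$$
contains ±L_n e_n, where |e_n| = 1 and L_n ≥ V_n/4. We may assume e_n → e.

Every point of Z_n has a representation in which at most two coefficients differ from ±1: take an extreme point of the polytope of its representations. So it lies within 2V_n^{−1/2} of a signed sum over the small cells.

Let ε be an 𝒜-measurable sign and put u = p(ε)(ω). Let v_n ∈ Z_n be the contribution of the small cells to u. Then |v_n| ≤ |u| + MV_n^{1/2} = o(L_n). For fixed t ∈ ℝ and large n,
$$(1-|t|/L_n)\,v_n+te_n\in Z_n .$$
Changing signs only on small cells, we therefore obtain signed sums converging to u + te. Hence Q contains the line u + ℝe. A line contained in Q passes through the origin, so u ∈ ℝe. Since ε was arbitrary, the pair is collinear at ω. ∎

Call (A,B), with A ⊂ Ω and B ⊂ Λ, a *regular block* if the four operators
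$$P_BTP_A,\quad P_BSP_A,\quad P_AT^{-1}P_B,\quad P_AS^{-1}P_B$$
are bounded for the L_∞ norms.

A weak\*-continuous operator between L_∞-spaces over standard spaces is given by a bounded kernel of signed measures [K]. The kernel is a.e. unique, and it gives any fixed null set zero variation a.e. Denote the kernels of the four operators by τ_ω, σ_ω, τ̃_t, σ̃_t, in that order. By duality,
$$\tau_\omega(dt)\,\nu(d\omega)=\tilde\sigma_t(d\omega)\,\mu(dt),\qquad \sigma_\omega(dt)\,\nu(d\omega)=\tilde\tau_t(d\omega)\,\mu(dt).\tag{2}$$

**Lemma 3.2.** *Suppose a full pair (x,f) is nowhere collinear on B. Then, modulo null sets, B is a countable union of sets B′ with the following property: there are sets A_N ↑ Ω such that each (A_N,B′) is regular and x, f are bounded on A_N.*

*Proof.* By surjectivity, for a.e. ω there is A ∈ 𝒜 with T1_A(ω) ≠ 0. So on the set where the pair (1,1) is collinear, there is a measurable c with Sz = cTz for all bounded z. Off that set, Lemma 3.1 applies to (1,1). It also applies to (x,f) on B.

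Put z_0 = min(1,|x|). In both cases we obtain a finite measurable function V such that
$$|T(\phi z_0)|+|S(\phi z_0)|\le V\|\phi\|_\infty\quad\text{on }B\qquad(\phi\in L_\infty).$$
On B′ = B ∩ {V ≤ k}, these two operators of φ have bounded kernels. Integrating the variations of the kernels over B′ gives finite measures d_1μ and d_2μ. Let A_N be the set where |x|, |f|, 1/z_0, d_1 and d_2 are all at most N. Then P_{B′}TP_{A_N} and P_{B′}SP_{A_N} are bounded on both L_∞ and L_1, which is regularity. ∎

### 3.2. Reflection groups at a point

On a regular block (A,B), define
$$\kappa_\omega(D)=\int_D\tilde\tau_t(\{\omega\})\,\tau_\omega(dt)\qquad(D\subset A,\ \omega\in B).$$
This is the mass at ω of the kernel, evaluated at ω, of the operator U_D = P_B T P_D T⁻¹ P_B. Note that κ_ω ≪ |τ_ω|.

**Lemma 3.3.** *For a.e. ω ∈ B, κ_ω is a positive measure of mass at most one.*

*Let (x,f) be any norming pair, let A_1,…,A_n partition A, and put A_0 = Ω∖A. For ω ∈ B put*
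$$p_i=(a_i,b_i)=p(A_i)(\omega),\qquad\kappa_i=\kappa_\omega(A_i)\ \ (i\ge1),\qquad\kappa_0=1-\kappa_\omega(A).$$
*For ε, ε′ ∈ {±1}^{n+1} write a(ε) = Σε_i a_i, b(ε) = Σε_i b_i and (ε|ε′) = Σκ_i ε_i ε′_i. Then, for a.e. ω and all ε¹,…,ε^m,*
$$\sum_{k\ge1}\ \sum_{j_1<\dots<j_k}(-2)^k\,b(\varepsilon^{j_k})\,(\varepsilon^{j_k}|\varepsilon^{j_{k-1}})\cdots(\varepsilon^{j_2}|\varepsilon^{j_1})\,a(\varepsilon^{j_1})\le0.\tag{3}$$

*Proof.* By exhaustion we may assume that the functions p(A_i) are bounded on B. For an operator U on G put Δ_l(U) = Σ_C P_C U P_C, where C runs over the traces on B of the cells of the l-th partition of Λ.

At each ω, the kernel of Δ_l(U_D) converges in total variation to κ_ω(D)δ_ω. Hence, whenever y_l → y boundedly a.e. on B,
$$\Delta_l(U_D)\,y_l\to\kappa(D)\,y\quad\text{boundedly a.e.}\tag{4}$$

The operator I − 2TP_D T⁻¹ is an isometry. Averaging its conjugates by signs shows that its image under Δ_l is a contraction. By (4) and the Fatou property, ‖(1 − 2κ(D))1_C‖ ≤ ‖1_C‖ for all C ⊂ B. Thus 0 ≤ κ(D) ≤ 1 a.e. Letting D run through a countable generating algebra proves the first assertion.

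Regard ε^j as a sign on Ω, and let M_j be multiplication by it. For C ⊂ B, the operator ρ_j = I − 2M_j T⁻¹ P_C T M_j is an isometry of F. Since (x,f) is norming,
$$\langle\rho_m\cdots\rho_1x-x,\ f\rangle\le0 .$$
Expand the product, and sum over the sets C of the l-th partition of B. With W_{ij} = TM_i M_j T⁻¹, the result is
$$\sum_{k\ge1}\sum_{j_1<\dots<j_k}(-2)^k\int_B b(\varepsilon^{j_k})\;\Delta_l(W_{j_kj_{k-1}})\cdots\Delta_l(W_{j_2j_1})\,a(\varepsilon^{j_1})\,d\nu\le0 .$$
Each P_B W_{ij} P_B is a linear combination of P_B and the operators U_{A_1},…,U_{A_n}. By (4), as l → ∞ the factor Δ_l(W_{ij}) may be replaced by multiplication by (ε^i|ε^j).

So the left side of (3) has nonpositive integral over B. The same argument applies to every measurable subset of B, and (3) follows. ∎

Let Γ be the countable set {cos²(qπ) : q ∈ ℚ}.

**Lemma 3.4.** *Suppose numbers κ_i ≥ 0 with sum one and vectors p_i = (a_i,b_i) satisfy (3).*

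(a) *If κ_j = 0, then |det(Σε_i p_i, p_j)| ≤ 2a_j b_j for every ε.*

(b) *Suppose the p_i span ℝ², and p_l ≠ 0 for some l with κ_l > 0. Then at most four of the κ_i are positive, and all of them lie in Γ.*

*Proof.* (a) Let ε′ differ from ε only at j, so that (ε|ε′) = 1. Inequality (3) for the words (ε,ε′) and (ε′,ε) gives
$$|a(\varepsilon)b(\varepsilon')-a(\varepsilon')b(\varepsilon)|\le(a(\varepsilon)-a(\varepsilon'))\,(b(\varepsilon)-b(\varepsilon')).$$
This is the claim.

(b) Let I = {i : κ_i > 0}. We may assume d = |I| ≥ 2. Give ℝ^I the inner product (·|·). Let W be the group generated by the reflections along the unit vectors ε ∈ {±1}^I. Let W̃ be generated by W and the coordinate reflections. The latter normalize W, so W has finite index in W̃.

The group W̃ is irreducible. Indeed, an invariant subspace is a coordinate subspace that either contains (1,…,1) or is orthogonal to it.

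Suppose W̃ is infinite. An infinite irreducible group generated by orthogonal reflections is dense in O(d) [EP]. So the closure of W contains SO(d).

If all κ_i are positive, (3) says that (wξ|η) ≤ (ξ|η) for all w ∈ W, where ξ = (a_i/κ_i) and η = (b_i/κ_i). Hence ξ and η are linearly dependent, and the p_i lie on a line through the origin.

In general, let q be any signed sum of the p_j with j ∉ I, and take i ∈ I∖{l}. Tie the signs outside I to the sign at i. The preceding argument then applies with p_i replaced by p_i + q or p_i − q. So p_i ± q ∈ ℝp_l for all such i and q. This puts every p_j in ℝp_l, a contradiction.

Thus W̃ is a finite irreducible reflection group of rank d. The squared cosine of the angle between its roots e_i and (1,…,1) is κ_i, so κ_i ∈ Γ. If d ≥ 5, then W̃ is a Weyl group by Coxeter's classification [H, Chapter 2]. Nonorthogonal roots of a Weyl group have squared cosine at least ¼. This contradicts Σκ_i = 1. ∎

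### 3.3. At most four atoms

The next lemma transfers collinearity from T⁻¹ to T.

**Lemma 3.5.** *Let (x,f) be norming, A ⊂ Ω and B ⊂ Λ. Suppose that for every sign ε, with (y,g) = p(ε), and every C ⊂ B,*
$$x\,S^{-1}(g1_C)=f\,T^{-1}(y1_C)\quad\text{a.e. on }A.\tag{5}$$
*Then, for every A′ ⊂ A, the pair (x,f) is collinear a.e. on B ∩ {p(A′) ≠ 0}.*

*Proof.* Integrating (5) over A′ gives ∫_C g·T(x1_{A′}) = ∫_C y·S(f1_{A′}). So det(p(ε),p(A′)) = 0 a.e. on B, for every ε. ∎

Condition (5) says that the vector (T⁻¹(y1_C), S⁻¹(g1_C)) is parallel to the total vector (T⁻¹y, S⁻¹g) = (εx,εf). In particular, it holds wherever (y,g) is collinear for T⁻¹.

**Proposition 3.6.** *Suppose a full pair is nowhere collinear on B. Then, on B, the operator T is a sum of four weighted composition operators with nonsingular maps. Moreover, in the blocks of Lemma 3.2, for a.e. ω and every atom t of τ_ω,*
$$\tau_\omega(\{t\})\,\tilde\tau_t(\{\omega\})\in\Gamma\setminus\{0\}.\tag{6}$$

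*Proof.* Let (x,f) be the pair, and choose a version of x that vanishes nowhere. Take B′ and A_N from Lemma 3.2. Let B_N be the set of ω ∈ B′ at which the vectors p(D ∩ A_N)(ω), D ∈ 𝒜, span ℝ². Then B_N ↑ B′ modulo null sets.

Fix N and write A = A_N. In what follows, cells of Ω are intersected with A. On subsets of A, p is represented by the ℝ²-valued measure p_ω = (xτ_ω, fσ_ω). For a.e. ω ∈ B_N, inequality (3) holds for all the partitions of A into cells of a given level. Consider such an ω.

*Step 1: κ_ω is carried by at most four points, and its masses lie in Γ.*

Suppose κ_ω ≠ 0. We have κ_ω ≪ |p_ω|. By martingale convergence, for |p_ω|-a.e. t, all sufficiently fine cells containing t have nonzero p_ω-measure. So at every sufficiently fine level, some cell has both positive κ_ω-measure and nonzero p_ω-measure. Apply Lemma 3.4(b) at all these levels.

*Step 2: p_ω is carried by a finite set.*

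Otherwise p_ω has infinitely many atoms or a nonzero continuous part. In either case there are cells D_k, of levels tending to infinity, with
$$\kappa_\omega(D_k)=0,\qquad0\ne p_\omega(D_k)\to0.$$
In the first case take fine cells around distinct atoms that are not atoms of κ_ω. In the second take the cells around a typical point of the continuous part.

Let ε be any sign that is constant on Ω∖A and on the cells of some level. Lemma 3.4(a) gives |det(p(ε)(ω), p_ω(D_k))| ≤ |p_ω(D_k)|² for large k. So all these vectors p(ε)(ω) are parallel to one limit point of p_ω(D_k)/|p_ω(D_k)|. This contradicts ω ∈ B_N.

*Step 3: for a.e. ω ∈ B_N, every atom of p_ω is an atom of κ_ω.*

Suppose not. There are countably many cells, so there are a cell D and a non-null set B″ ⊂ B_N with the following property. For ω ∈ B″ we have κ_ω(D) = 0, and p_ω restricted to D is a single nonzero atom, at a point φ(ω).

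By Lemma 3.4(a) and noncollinearity, both coordinates of this atom are nonzero. Replace D by D ∩ {f ≠ 0}. Then
$$\tau_\omega|_D=u(\omega)\delta_{\varphi(\omega)},\qquad\sigma_\omega|_D=v(\omega)\delta_{\varphi(\omega)},\qquad uv\ne0 .$$

Disintegrate ν restricted to B″ along the nonsingular map φ, as ∫ν_t dμ(t). By (2), on the block (D,B″) we have τ̃_t = vν_t and σ̃_t = uν_t. Therefore
$$0=\kappa_\omega(D)=u(\omega)v(\omega)\,\nu_{\varphi(\omega)}(\{\omega\}),$$
so almost every ν_t is nonatomic. The measure that plays the role of κ for T⁻¹ on this block is κ̃_t = uvν_t. It is positive by Lemma 3.3, and it is equivalent to ν_t.

Fix a sign ε and apply Lemma 3.3 to T⁻¹ and the norming pair (y,g) = p(ε). Cells of B″ that are κ̃_t-null carry the zero vector at t. So (5) is trivial where ν_t = 0.

Where ν_t ≠ 0, every sufficiently fine partition has more than four cells of positive κ̃_t-measure. By Lemma 3.4(b), either all the vectors lie on one line, or every cell of B″ carries the zero vector. In both cases (5) holds for cells, and hence for all C ⊂ B″.

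Lemma 3.5, applied to D and B″, now shows that (x,f) is collinear on B″. This is a contradiction.

*Conclusion.* For a.e. ω ∈ B_N, the measure τ_ω has at most four atoms and no continuous part. Also (6) holds, since its left side equals κ_ω({t}).

The kernels for different N are consistent. So together they define, for a.e. ω ∈ B′, a measure on Ω with at most four atoms. Enumerate the atoms measurably. This gives the required formula for bounded z supported in some A_N, and Lemma 2.2 extends it to all z ∈ F. ∎

## 4. Proof of Theorem B

Let B_c ⊂ Λ be the essentially largest set on which every pair (x_h,f_h), h ∈ ℋ, is collinear. Let B_e be its complement. Define A_c, A_e ⊂ Ω in the same way for T⁻¹.

The set B_e is a countable union of sets to which Proposition 3.6 applies. So **on B_e the operator T is a sum of four weighted composition operators.** The same holds for T⁻¹ on A_e.

**Lemma 4.1.** *There are a nowhere vanishing function c on B_c and a unital, order continuous algebra homomorphism π: L_0(𝒞) → L_0(B_c) such that, on B_c,*
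$$T(\psi z)=\pi(\psi)Tz,\qquad S(\psi z)=\pi(\psi)Sz,\qquad S(\psi z)=c\,\pi(\psi)\,Tz,\tag{7}$$
*each identity holding whenever both of its sides are defined. Every norming pair (x,f) is collinear a.e. on B_c ∩ {Tx ≠ 0}.*

*Proof.* We work on B_c. Collinearity and surjectivity give nowhere vanishing functions c_h with S(φf_h) = c_h T(φx_h) for all bounded φ. Put c = c_1.

If z is bounded and supported in {1/N ≤ x_h ≤ N}, it follows that T(m_h z) = (c_h/c)Tz. Iteration, polynomial approximation and dominated limits give
$$T(\chi(m_h)z)=\chi(c_h/c)\,Tz$$
for all bounded Borel functions χ and all z ∈ F.

Consider the sets C for which P_{B_c}TP_C = P_{π(C)}T for some set π(C) ⊂ B_c. They form a σ-algebra on which π is a σ-homomorphism, and we have just shown that this σ-algebra contains 𝒞. Extend π to functions. Since S = cT on bounded functions, (7) follows by truncation.

For a norming pair, take r from Proposition 2.1(b). On π({[x] > 0}) we have S(f1_A) = cπ(r)T(x1_A) for every A. On the rest of B_c, Tx vanishes. ∎

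**Step 1: T splits.** Let (x,f) = (x_h,f_h), and let (y,g) = p(ε). Since T⁻¹y = εx vanishes nowhere, Lemma 4.1 for T⁻¹ shows that (y,g) is collinear on A_c. By Lemma 3.5, the pair (x_h,f_h) is collinear on {p(A′) ≠ 0} for every A′ ⊂ A_c.

The essential union of these sets is the joint support of TF(A_c) and SF′(A_c), which does not depend on h. Hence TF(A_c) ⊂ G(B_c) and SF′(A_c) ⊂ G′(B_c). By symmetry both inclusions are equalities. Taking annihilators gives TF(A_e) = G(B_e).

**Step 2: A_e ∈ 𝒞.** Let R be any measurable field of orthogonal operators on the fibres of F. By Proposition 2.1, R is an isometry of both F and F′. It preserves the pairing and commutes with 𝒞-measurable multipliers. By (7),
$$SR(f_h1_A)=c\,\pi(m_h)\,TR(x_h1_A)\quad\text{on }B_c .$$
So the set B_c for TR contains the one for T. By symmetry they are equal. Step 1 for TR then shows that R⁻¹F(A_e) = (TR)⁻¹G(B_e) is a band.

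Suppose A_e ∉ 𝒞. Then [1_{A_e}] and [1_{A_c}] are both positive on some non-null set in 𝒞. Over that set, normalize 1_{A_e} and 1_{A_c} to unit sections e and e′. Let R rotate their plane by 45°, with R⁻¹e = (e + e′)/√2. The band R⁻¹F(A_e) contains e + e′ but not its component e′. This is impossible.

**Step 3: A_e ⊂ Ω^1.** Suppose not. By Rokhlin's classification of measurable partitions [Rk], there are a non-null set D ⊂ A_e and a measure-class-preserving Borel bijection ι from D onto a subset of A_e∖D that keeps each point in its fibre. Indeed, one can pair two atoms in each fibre, or two halves of its nonatomic part.

Let λ² be the Jacobian of ι. Let R_θ rotate the coordinates (z(t), λ(t)z(ιt)), t ∈ D, through the angle θ, and fix all other coordinates. This operator is fibrewise orthogonal. By Step 2, TR_θ has the same set B_e as T.

Between F(A_e) and G(B_e), the operators T and T⁻¹ have matrices τ(ω,t) and τ̃(t,ω) with at most four nonzero entries in each row. Since T is injective, on a non-null set of ω we can measurably choose t ∈ D with τ(ω,t) ≠ 0. Put
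$$\alpha_1=\tau(\omega,t),\quad\alpha_2=\tau(\omega,\iota t)/\lambda(t),\quad\beta_1=\tilde\tau(t,\omega),\quad\beta_2=\lambda(t)\,\tilde\tau(\iota t,\omega).$$
By (6), α_1β_1 ≠ 0. For TR_θ, the product in (6) at (ω,t) equals
$$(\alpha_1\cos\theta+\alpha_2\sin\theta)(\beta_1\cos\theta+\beta_2\sin\theta).$$
Its second harmonic is ½ Re((α_1+iα_2)(β_1+iβ_2)e^{−2iθ}), which is not zero. So, for fixed ω, the product lies in Γ for only countably many θ. But by (6), and since 0 ∈ Γ, for each θ it lies in Γ for a.e. ω. This contradicts Fubini's theorem.

By symmetry, B_e ∈ 𝒟 and B_e ⊂ Λ^1.

**Step 4: T acts fibrewise on F(A_c).** Let z = T⁻¹1. For h ∈ ℋ, put x = z[x_h]/[z] on {[z] > 0}, and x = x_h elsewhere. Then [x] = [x_h], so (x, m_h x) is norming.

By (7), on B_c we have Tx ≠ 0 and S(m_h x) = cπ(m_h)Tx. Proposition 2.1(b) in G shows that cπ(m_h) is 𝒟-measurable and nonnegative. Taking h = 1, we see that c is positive and 𝒟-measurable. Hence π maps 𝒞 into 𝒟. The corresponding map for T⁻¹ is its inverse, so π is an isomorphism from 𝒞|A_c onto 𝒟|B_c.

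Let J > 0 be the 𝒟-measurable density with ∫_{A_c} ψ dμ = ∫_{B_c} Jπ(ψ) dν. For bounded z supported in A_c and ψ ∈ L_∞(𝒞),
$$\int\psi\,[z]^2\,d\mu=\langle Tz,S(\psi z)\rangle=\int c\,\pi(\psi)\,[Tz]^2\,d\nu .$$
Thus [Tz] = aπ([z]) with a = (J/c)^{1/2}.

For general z ∈ F(A_c) with truncations z_n, the conditional Fatou lemma gives [Tz − Tz_n] ≤ aπ([z − z_n]) → 0. So the identity holds for z as well.

The inverse of T has the same form. Hence T maps fibres onto fibres and preserves their dimensions. Since Ω^H ⊂ A_c and Λ^H ⊂ B_c, this proves assertion 1 and the splitting. On A_c ∩ Ω^1 the fibres are lines, so T is a single weighted composition operator there. Together with the formula on B_e, this proves assertion 2.

**Step 5: four is optimal.** On ℝ⁴ put N(v) = max(‖v‖_∞, ½‖v‖_1). This is the maximum of the inner products of v with the 24 vectors ±e_i and (±½,±½,±½,±½), which form a root system of type D_4. So N is invariant under the reflection
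$$v\mapsto v-\tfrac12\Big(\sum_iv_i\Big)(1,1,1,1),$$
all of whose matrix entries are ±½. Applied pointwise, this reflection is an isometry of the nonatomic Köthe space L_1([0,1];(ℝ⁴,N)), and it needs four terms.

This space has Ω^H = ∅. To see it, apply Proposition 2.1(b) to the norming pairs x = λ(t)(4,1,1,1), f = (1,0,0,0), with 0 < λ ∈ L_1, and to their coordinate permutations. ∎

**Corollary 4.2.** *Let Z be a Fatou or order continuous Köthe space with Ω^H = ∅, and let H be a separable Hilbert space of real dimension at least two. Every real-linear isometry of Z(H) has the form*
$$Tf(t)=a(t)\,U(t)\,f(\varphi(t)),$$
*where φ is an invertible nonsingular map and U is a measurable field of orthogonal operators on H.*

*Proof.* By Proposition 2.1(c), the canonical σ-algebra of Z(H) is contained in the σ-algebra of the base. For the reverse inclusion, apply Proposition 2.1(b) to the pairs (x_h ⊗ e, f_h ⊗ e), where e is a unit vector of H with no zero coordinate. So the fibres are the copies of H, and assertion 1 of Theorem B applies. ∎

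This is the representation of [Ra], with rearrangement invariance removed.

## 5. Proof of Theorem A

A complex Banach lattice, viewed as a real space, is a real Banach lattice under the coordinatewise order on real and imaginary parts. So we may assume X is real. In finite dimensions the isometry group preserves an inner product, and the theorem follows. Assume from now on that X is infinite-dimensional.

Fix a quasi-interior point u ∈ X_+, that is, a positive element generating a dense ideal. One exists by separability. Since X need not be a Köthe space, we apply Theorem B to bands of X\*.

### 5.1. Principal bands of the dual

We use the following standard representation; compare [LT, §1.b]. Let 0 ≤ γ ∈ X\* with γ(u) = 1. The completion of X under the seminorm γ(|x|) is L_1 of a standard probability space (Ω,μ). The canonical map j: X → L_1 is a lattice homomorphism with ju = 1.

The band E generated by γ in X\* is identified with the Fatou space on Ω whose norm is
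$$\|f\|=\sup_{\|x\|\le1}\int|jx\cdot f|\,d\mu .$$
The map j is a contraction into F = E′, and it is isometric if E norms X. After normalizing F we still have ju > 0 a.e.

**Lemma 5.1.** *Given countably many isometries of X, every principal band of X\* lies in a principal band E that is invariant under their adjoints and the inverses of their adjoints. Each of these isometries g then induces an isometry T_g of F = E′ with T_g j = jg.*

*Proof.* The norm N(f) = |f|(u) on X\* is additive on the positive cone, so its completion is an L_1-space. This completion is normed by the order interval [−u,u]. Bands of X\* are N-closed.

Let Σf_n be an order bounded series of positive terms. Then Σg\*f_n is weakly unconditionally Cauchy, so it converges in the completion. Testing against [−u,u] identifies its sum as g\*(Σf_n). As in Lemma 2.2, it follows that g\* takes dominated a.e. convergent sequences in a principal band to N-convergent sequences.

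So the image of a principal band under g\* is N-separable, and hence lies in a principal band. Iterate this for the given isometries and their inverses. The band generated by the resulting increasing sequence of principal bands is principal, and it is invariant by the same continuity.

Finally, apply Lemma 2.2 to the isometry (g⁻¹)\* of E to obtain T_g. Preservation of the pairing gives T_g j = jg. ∎

Choose quasi-interior points x_k that are dense in X_+, and positive norming functionals f_k for them. Let E_0 be the band generated by the f_k. It is principal and it norms X. Denote the associated objects by Ω_0, μ_0, F_0, j_0 and 𝒞_0.

If 𝒞_0 is trivial, then F_0 = L_2(μ_0) by Proposition 2.1. Since j_0 is isometric, X is then a Hilbert space. So **assume that 𝒞_0 is nontrivial.** We derive a contradiction.

### 5.2. A vector that vanishes on whole fibres

**Lemma 5.2.** *There are a nonzero y ∈ X and a non-null set C_∞ ∈ 𝒞_0 with j_0 y = 0 on C_∞.*

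*Proof.* By the bipolar theorem, j_0(B_X) is σ(F_0,E_0)-dense in the unit ball of F_0. Being convex, it is also dense there in the L_1 norm.

Let y ∈ X_+ and C ∈ 𝒞_0. Approximate 1_C j_0 y in this way, and replace each approximant v by |v| ∧ y. This gives v_n ∈ X with
$$0\le v_n\le y,\qquad\|v_n\|\le\|1_C\,j_0y\|,\qquad j_0v_n\to1_C\,j_0y\ \text{ a.e.}$$
By conditional dominated convergence, [j_0(y − v_n)] → 0 a.e. on C. By Egorov's theorem, the convergence is uniform on a set C′ ∈ 𝒞_0 with C′ ⊂ C and μ_0(C∖C′) as small as we wish. Proposition 2.1(a) and the Fatou property then give
$$\|1_{C'}\,j_0(y-v_n)\|\to0,\qquad\liminf_n\|y-v_n\|\ge\|1_{\Omega_0\setminus C}\,j_0y\|.$$

Start with y = u and a set C ∈ 𝒞_0 with 0 < μ_0(C) < 1. Put d = ‖1_{Ω_0∖C} j_0 u‖ > 0. Repeating the construction gives elements y_k ∈ X_+ and decreasing sets C_k ∈ 𝒞_0, for k ≥ 1, such that C_∞ = ⋂C_k is non-null and
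$$\|y_1\|>d/2,\qquad\|y_{k+1}-y_k\|\le\|1_{C_k}\,j_0y_k\|\le2^{-k-2}d .$$
The limit y of the y_k has norm greater than d/4, and j_0 y vanishes on C_∞. ∎

### 5.3. The contradiction

We choose two isometries of X.

First, by transitivity, there is an isometry g such that gy is a positive multiple of u, where y comes from Lemma 5.2.

Second, consider the cone X_∗ = {x ∈ X : j_0 x ≠ 0 a.e.}. It is a G_δ set, because x ↦ μ_0{j_0 x = 0} is upper semicontinuous. It is dense, because x + tu ∈ X_∗ for all but countably many t.

The isometry group of X is Polish in the strong operator topology. By Effros's theorem [E], a continuous transitive action of a Polish group on a Polish space has open orbit maps. So, for each w ≠ 0, the isometries that send w into X_∗ form a dense G_δ set.

Choose five pairwise disjoint nonzero vectors w_1,…,w_5 ∈ X. By Baire's theorem, there is an isometry g_1 with g_1 w_i ∈ X_∗ for all five indices.

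Apply Lemma 5.1 to E_0 and the isometries g and g_1. We obtain a band E ⊃ E_0 with associated Ω, F, j and 𝒞. Here Ω_0 is a subset of Ω. Up to a change of density, F_0 = F(Ω_0) and j_0 x is the restriction of jx to Ω_0.

*The set C_∞ belongs to 𝒞.* The pairs (jx_k,f_k) are full norming pairs for F. By Proposition 2.1(b), each set {f_k ≠ 0} lies in 𝒞, and hence so does their union Ω_0.

Every Lozanovskii pair (x_h,f_h) of F_0, extended by zero, is norming for F. By Proposition 2.1(b) again, the quotient of any two of the ratios f_h/x_h is 𝒞-measurable on Ω_0. These quotients are unaffected by changes of density, and they generate 𝒞_0. So C_∞ ∈ 𝒞.

*The set Ω_0 is contained in Ω^H.* The five functions jw_i are disjoint. Yet their images T_{g_1} jw_i = jg_1 w_i are all nonzero a.e. on Ω_0. By assertion 2 of Theorem B, at most four of these images can be nonzero at almost every point of Ω^1. Hence Ω_0 ⊂ Ω^H.

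Now assertion 1 of Theorem B applies to T_g and C_∞. It gives a non-null set π(C_∞) such that
$$1_{\pi(C_\infty)}\,j(gy)=T_g(1_{C_\infty}\,jy)=0 .$$
But j(gy) is a positive multiple of ju, which is positive almost everywhere. This contradiction proves Theorem A. ∎
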